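# A short proof of the classification of Taft-simple Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gordienko classified the finite-dimensional Lie algebras that are simple with respect to a Taft algebra action, over an algebraically closed field of characteristic 0. He deduced that their $H$-PI-exponent equals their dimension. We give short, self-contained proofs of both results. If the skew-derivation $v$ is nonzero, there is a unique element $\tau$ of the centroid with $\tau v=1-c$, and the classification follows by linear algebra. This argument does not distinguish simple, semisimple and non-semisimple algebras. It works in any dimension and over any field over which the Taft algebra is defined.

## 1. Introduction

Let $m\ge 2$, and let $F$ be a field containing a primitive $m$th root of unity $\zeta$. An action of the Taft algebra $H=H_{m^2}(\zeta)$ on a Lie algebra $L$ consists of an automorphism $c$ and a linear map $v$ such that $c^m=1$, $v^m=0$, $vc=\zeta cv$, and
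$$v[a,b]=[va,b]+[ca,vb]. \tag{1}$$
An *$H$-ideal* is an ideal stable under $c$ and $v$. The algebra $L$ is *$H$-simple* if $[L,L]\neq0$ and its only $H$-ideals are $0$ and $L$.

The *centroid* $\Gamma(L)$ is the algebra of linear maps $\theta\colon L\to L$ that commute with all $\operatorname{ad}a$. Such a map satisfies $\theta[a,b]=[a,\theta b]=[\theta a,b]$, and its kernel and image are ideals.

### Two constructions

Put $k_\zeta=(1-\zeta^k)/(1-\zeta)$ for $k\ge0$. For a Lie algebra $B$ and $\gamma\in\Gamma(B)$, for instance a scalar, let
$$L(B,\gamma)=B[t]\big/(t^m-\gamma)B[t]=B\oplus Bt\oplus\dots\oplus Bt^{m-1},$$
with the action
$$c(bt^k)=\zeta^k\,bt^k,\qquad v(bt^k)=k_\zeta\, bt^{k-1}. \tag{2}$$
For scalar $\gamma$ this is the algebra $L(B,\gamma)$ of [G1]. The element called $\varphi^k(b)$ there is $bt^k/(1_\zeta2_\zeta\cdots k_\zeta)$.

For $\alpha\in F$, let $L_\alpha(B)$ be the direct sum of $m$ copies of $B$, indexed modulo $m$, with
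$$(ca)_i=a_{i-1},\qquad (va)_i=\alpha\zeta^{i-1}(a_i-a_{i-1}). \tag{3}$$
We check below that (2) and (3) define $H$-actions.

### Known results

The following are the main results of Gordienko's paper [G1].

**Theorem 1** ([G1, Theorems 3.1, 3.3, 4.1, 4.3, 4.11, 5.1]). *Let $F$ be algebraically closed of characteristic $0$. Up to isomorphism, the finite-dimensional $H$-simple Lie algebras are the following, where $B$ denotes a finite-dimensional simple Lie algebra:*

- **(a)** *direct sums $B\oplus cB\oplus\dots\oplus c^{s-1}B$ of simple ideals permuted cyclically by $c$, with $s\mid m$ and $v=0$;*
- **(b)** *the algebras $L_\alpha(B)\cong L\bigl(B,\alpha^{-m}(1-\zeta)^{-m}\bigr)$ with $\alpha\ne0$;*
- **(c)** *the algebras $L(B,0)$, whose solvable radical and nilradical both equal $Bt\oplus\dots\oplus Bt^{m-1}$.*

*In particular, $v=0$ if $L$ is simple, and $L\cong L(B,0)$ if $L$ is not semisimple.*

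*As $H$-module Lie algebras, $L(B,0)\cong L(B',0)$ if and only if $B\cong B'$. Also $L_\alpha(B)\cong L_{\alpha'}(B')$ if and only if $B\cong B'$ and $\alpha'=\zeta^k\alpha$ for some $k$.*

Let $W_n^H(L)\subseteq\operatorname{Hom}(L^{\otimes n},L)$ be the span of the maps
$$(x_1,\dots,x_n)\mapsto f(h_1x_1,\dots,h_nx_n),$$
where $f$ is a multilinear Lie polynomial and $h_i\in H$. This is the space of multilinear $H$-polynomials modulo the $H$-identities of $L$, so its dimension is the codimension $c_n^H(L)$. Taking all $h_i=1$ defines $W_n(L)$ and the ordinary codimension $c_n(L)$.

**Theorem 2** ([G1, Theorem 7.1]). *For $L$ as in Theorem 1 there are $C>0$ and $r\in\mathbb R$ such that*
$$Cn^r(\dim L)^n\le c_n^H(L)\le(\dim L)^{n+1}\qquad\text{for all }n\ge1.$$
*In particular, $\lim_{n\to\infty}\sqrt[n]{c_n^H(L)}=\dim L$.*

These results are also presented in the monograph [G2]. I know of no proofs other than Gordienko's.

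In [G1], the proof of Theorem 1 treats three cases by different methods: semisimple but not simple, simple, and non-semisimple. It takes ten lemmas (4.4–4.10 and 5.2–5.4). It uses Taft's invariant Levi decomposition, results on graded modules from earlier papers, the invariance of the radical under derivations, and the innerness of derivations of simple Lie algebras.

The proof of Theorem 2 there quotes [G3] for the semisimple case. For the other case it uses Razmyslov's theorem on central polynomials [R, Theorem 12.1], Young symmetrizers, the branching rule and the hook formula.

### What is new

We replace the three cases by one construction, that of the operator $\tau$ in Proposition 6. It uses only the defining identities and linear algebra, and it gives a more general theorem.

**Theorem 3.** *Let $F$ be any field containing $\zeta$. The $H$-simple Lie algebras with $v\neq0$, of arbitrary dimension, are up to isomorphism exactly the algebras $L(B,\gamma)$ with $B$ simple and $\gamma\in\Gamma(B)$.*

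*The $H$-isomorphisms $L(B,\gamma)\to L(B',\gamma')$ between such algebras are exactly the maps $bt^k\mapsto\psi(b)t^k$, where $\psi\colon B\to B'$ is an isomorphism with $\psi\gamma=\gamma'\psi$.*

Theorem 3 is proved in §§2–3, and Theorem 1 is deduced in §4. Theorem 2 is proved in §5 without central polynomials or Young diagrams. No result of [G1], [G2] or [G3] is assumed.

Outside results enter only in §§4–5, and all are textbook facts: Schur's lemma, the theorems of Burnside, Maschke and Wedderburn, the decomposition of a semisimple Lie algebra into simple ideals, and the nondegeneracy of the Killing form.

### Sources of the ideas

Identity (4) below appears in [G1, Lemma 4.4], and our check that $L(B,\gamma)$ is $H$-simple is the one in [G1]. The way we define $\tau$ is borrowed from Martindale's work on prime rings [M]. Recovering a loop algebra from its centroid is familiar from [ABFP]. In §5, the use of alternating polynomials to absorb traces is Razmyslov's device [R]. That a simple Lie algebra has PI-exponent equal to its dimension is due to Giambruno, Regev and Zaicev [GRZ]; we include a direct proof of the estimate we need.

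## 2. Dividing $1-c$ by $v$

Let $L$ be a Lie algebra with an $H$-action. For $k$ modulo $m$, let $L_k$ be the $\zeta^k$-eigenspace of $c$. Put
$$u=1-c.$$
Then $L=\bigoplus_k L_k=L_0\oplus uL$ and $vL_k\subseteq L_{k-1}$.

A *word* is an operator $\operatorname{ad}y_1\cdots\operatorname{ad}y_j$ with $j\ge 0$ and $y_i\in L$. Recall that the centralizer of an ideal is an ideal, by the Jacobi identity.

**Lemma 4.** *For all $a,b,z\in L$,*
$$[ua,vb]=[va,ub], \tag{4}$$
$$[ua,[vb,z]]=[va,[ub,z]]. \tag{5}$$

*Proof.* Applying (1) to $-[b,a]$ gives a second Leibniz rule,
$$v[a,b]=[va,cb]+[a,vb]. \tag{6}$$
Comparing it with (1) gives (4).

Next apply $v$ to $[[a,b],z]=[a,[b,z]]-[b,[a,z]]$, using (1). The terms containing $vz$ cancel by the Jacobi identity, leaving
$$[v[a,b],z]=[va,[b,z]]+[ca,[vb,z]]-[vb,[a,z]]-[cb,[va,z]].$$
On the other hand, (6) and the Jacobi identity give
$$[v[a,b],z]=[va,[cb,z]]+[a,[vb,z]]-[vb,[a,z]]-[cb,[va,z]].$$
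Subtracting gives (5). ∎

**Lemma 5.** *For every word $T$ and all $a,b\in L$, we have $[ua,Tvb]=[va,Tub]$.*

*Proof.* For $y\in L_0$ we have $[ua,y]=u[a,y]$. Since $L=L_0+uL$, the subalgebra $I$ generated by $uL$ is therefore an ideal. By (4), $vL_0$ commutes with $uL$. So $vL_0$ lies in the centralizer of $I$, which is an ideal, and hence
$$[[L,vL_0],I]=0. \tag{7}$$

We induct on the length of $T$. The empty word is (4). Put $p=Tvb$ and $q=Tub\in I$, and assume that $[ua,p]=[va,q]$ for all $a$. We must show that
$$[ua,[y,p]]=[va,[y,q]],$$
and it suffices to do so for $y\in uL$ and for $y\in L_0$.

If $y=ux$, the induction hypothesis and (5) give
$$[ua,[ux,p]]=[ua,[vx,q]]=[va,[ux,q]].$$

If $y\in L_0$, the Jacobi identity, the induction hypothesis and (1) give
$$\begin{aligned}
{}[ua,[y,p]]&=[u[a,y],p]+[y,[ua,p]]\\
&=[v[a,y],q]+[y,[va,q]]\\
&=[va,[y,q]]+[[ca,vy],q].
\end{aligned}$$
The last term vanishes by (7). ∎

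**Proposition 6.** *Let $L$ be $H$-simple with $v\ne0$. Then $L$ has zero centre, and there is a unique $\tau\in\Gamma(L)$ with*
$$\tau v=1-c.$$
*It also satisfies*
$$v\tau=1-\zeta c.$$

*Proof.* If $z$ is central, then so is $cz$, and $[vz,a]=v[z,a]-[cz,va]=0$ for all $a$. Thus the centre is a proper $H$-ideal, so it is zero.

The ideal generated by $vL$ is stable under $c$ because $cvL=vL$, and under $v$ because it contains $vL$. It is nonzero, so it equals $L$. In particular, *an element of the centroid is determined by its restriction to $vL$*. This proves uniqueness.

Every element of $L$ is a finite sum $\sum T_ivb_i$ with words $T_i$. Define
$$\tau\Bigl(\sum T_ivb_i\Bigr)=\sum T_iub_i .$$
To see that this is well defined, let $K$ be the set of all sums $\sum T_iub_i$ for which $\sum T_ivb_i=0$. Then $K$ is an ideal, and $[vL,K]=0$ by Lemma 5. The centralizer of $K$ is thus an ideal containing $vL$, so it is $L$. Hence $K$ is central, and $K=0$. By construction, $\tau$ is linear, commutes with every $\operatorname{ad}a$, and satisfies $\tau v=u$.

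Finally, $[va,\tau b]=[\tau va,b]=[a-ca,b]$. So (1) gives
$$(1-v\tau)[a,b]=[a,b]-v[a,\tau b]=[ca,(1-v\tau)b].$$
This says that $c^{-1}(1-v\tau)\in\Gamma(L)$. On $vL$ this operator is the scalar $\zeta$, because
$$(1-v\tau)v=v-v(1-c)=vc=\zeta cv.$$
It therefore equals $\zeta$ on all of $L$. ∎

## 3. Proof of Theorem 3

**The algebras $L(B,\gamma)$.** First define $c$ and $v$ on $B[t]$ by (2). Clearly $c$ is an automorphism, $c^m=1$ and $vc=\zeta cv$. Rule (1) follows from $(k+l)_\zeta=k_\zeta+\zeta^kl_\zeta$. Also $v^m=0$, because $k_\zeta=0$ whenever $m\mid k$. Both $c$ and $v$ commute with the centroid element $t^m-\gamma$, so they descend to $L(B,\gamma)$. There $\ker v=B$.

Suppose $B$ is simple. Since $v$ is nilpotent, a nonzero $H$-ideal meets $\ker v=B$ nontrivially. It therefore contains $B$, and then also $[B,Bt^k]=Bt^k$ for all $k$. So $L(B,\gamma)$ is $H$-simple.

**There are no others.** Let $L$ be $H$-simple with $v\neq0$, and take $\tau$ from Proposition 6. From
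$$(1-c)\tau=\tau v\tau=\tau(1-\zeta c)$$
we get $c\tau=\zeta\tau c$, so $\tau L_{k-1}\subseteq L_k$. Both composites of the maps
$$\tau\colon L_{k-1}\to L_k,\qquad v\colon L_k\to L_{k-1}$$
equal the scalar $1-\zeta^k$. Hence both maps are bijective for $1\le k\le m-1$.

Put $B=L_0$, $\theta=\tau/(1-\zeta)$ and $\gamma=\theta^m|_B\in\Gamma(B)$. For $b\in B$ and $1\le k\le m-1$ we obtain
$$L_k=\theta^kB,\qquad v\theta^kb=k_\zeta\,\theta^{k-1}b,\qquad vB=v^mL_{m-1}=0.$$
Moreover $[\theta^ka,\theta^lb]=\theta^{k+l}[a,b]$, because $\theta\in\Gamma(L)$. Thus $bt^k\mapsto\theta^kb$ is an $H$-isomorphism $L(B,\gamma)\to L$. We identify the two algebras.

To see that $B$ is simple, let $J$ be a nonzero ideal of $B$. The ideal $[B,J]$ is stable under $\gamma$, since $\gamma[B,J]=[\gamma B,J]$. Therefore
$$[L,J]=\bigoplus_{k=0}^{m-1}[B,J]\,t^k$$
is an $H$-ideal of $L$. It is nonzero because $L$ has zero centre, so it is $L$. Hence $[B,J]=B$, which gives $J=B$ and $[B,B]=B\neq0$.

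**Isomorphisms.** In $L(B,\gamma)$, multiplication by $(1-\zeta)t$ lies in the centroid and satisfies $(1-\zeta)tv=1-c$. By the uniqueness in Proposition 6, every $H$-isomorphism $L(B,\gamma)\to L(B',\gamma')$ commutes with multiplication by $t$. It also restricts to an isomorphism $\psi\colon B\to B'$ of the kernels of $v$. So it is the map $bt^k\mapsto\psi(b)t^k$, and taking $k=m$ gives $\psi\gamma=\gamma'\psi$. Conversely, every such $\psi$ clearly gives an $H$-isomorphism. ∎

## 4. Proof of Theorem 1

Let $L$ be finite-dimensional and $H$-simple.

**The case $v=0$.** Both $[L,L]$ and the solvable radical are $H$-ideals. The first is $L$, so the second is proper and hence zero. Thus $L$ is a direct sum of simple ideals. Such a sum is $H$-simple exactly when $c$ permutes the summands transitively. This is case (a).

**The case $v\neq0$.** By Theorem 3, $L\cong L(B,\gamma)$ with $B$ simple, and $\gamma\in F$ by Schur's lemma. All these algebras are $H$-simple.

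If $\gamma=0$, then $tL$ is a nonzero nilpotent ideal with simple quotient. It is therefore both the solvable radical and the nilradical. This is case (c).

If $\gamma\ne0$, write $\gamma=\alpha^{-m}(1-\zeta)^{-m}$. The polynomial $t^m-\gamma$ has the $m$ distinct roots
$$\lambda_i=\frac{\zeta^{1-i}}{\alpha(1-\zeta)},\qquad 1\le i\le m.$$
By the Chinese remainder theorem, $f\mapsto(f(\lambda_1),\dots,f(\lambda_m))$ is a Lie algebra isomorphism $L(B,\gamma)\to B^m$. Formulas (2) say that
$$(cf)(t)=f(\zeta t),\qquad (vf)(t)=\frac{f(t)-f(\zeta t)}{(1-\zeta)t}.$$
Since $\zeta\lambda_i=\lambda_{i-1}$, evaluation turns these into (3). This is case (b). It also shows that (3) defines an $H$-action for every $\alpha\neq0$; for $\alpha=0$ that is obvious.

**Isomorphism criteria.** By Theorem 3, for scalars $\gamma,\gamma'$ we have $L(B,\gamma)\cong L(B',\gamma')$ if and only if $B\cong B'$ and $\gamma=\gamma'$. This gives the stated criteria for $L(B,0)$ and for $L_\alpha(B)$ with $\alpha\neq0$. The remaining algebras $L_\alpha(B)$, with $\alpha=0$, are distinguished from the others by $v=0$, and $B$ is recovered from them as any minimal ideal. ∎

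The arguments about $L_\alpha(B)$ are valid for every simple $B$ over every field containing $\zeta$.

## 5. Proof of Theorem 2

Throughout this section, $F$ is algebraically closed of characteristic $0$.

**Lemma 7.** *If $B$ is a simple Lie algebra of finite dimension $d$, there is $C>0$ such that $c_n(B)\ge Cn^{1-d^2}d^n$ for all $n\geq1$.*

*Proof.* *Step 1: one alternating polynomial.* Since $B$ has zero centre, the functionals $y\mapsto\phi([y,w])$, with $\phi\in B^*$ and $w\in B$, span $B^*$. Choose among them a basis $\mu_i(y)=\phi_i([y,w_i])$, $1\le i\le d$. Fix a nonzero $w_0\in B$, and put $P_i(x)=\phi_i(x)w_{i-1}$. Then
$$P_1(\operatorname{ad}y_1)\,P_2(\operatorname{ad}y_2)\cdots P_d(\operatorname{ad}y_d)\,w_d=\mu_1(y_1)\cdots\mu_d(y_d)\,w_0 .$$
Alternating this expression in $y_1,\dots,y_d$ gives the nonzero map $\det(\mu_i(y_j))\,w_0$.

By Burnside's theorem, the words span $\operatorname{End}B$. Expand each $P_i$ in words. At least one of the resulting Lie monomials has nonzero alternation. Replace each occurrence of a fixed element of $B$ in that monomial by a new variable, and alternate in the $y_i$. For some $e\ge d$, we get a nonzero $f\in W_e(B)$ that is alternating in $y_1,\dots,y_d$.

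*Step 2: multiplying by Killing forms.* Let $\kappa(x,x')=\operatorname{tr}(\operatorname{ad}x\operatorname{ad}x')$. Suppose $g\in W_n(B)$ is alternating in $y_1,\dots,y_d$. With its other arguments fixed, $g$ is a determinant times a fixed vector. Therefore
$$\sum_{i=1}^d g(y_1,\dots,[x,[x',y_i]],\dots,y_d;\dots)=\kappa(x,x')\,g(y_1,\dots,y_d;\dots).$$
So $\kappa(x,x')g$ lies in $W_{n+2}(B)$, and it is again alternating in the $y_i$. By iteration, $W_{e+2N}(B)$ contains the maps
$$\kappa(x_{\sigma(1)},x'_1)\cdots\kappa(x_{\sigma(N)},x'_N)\,f,\qquad\sigma\in S_N,$$
where the $x_j$ and $x_j'$ are new variables.

The nondegenerate form $\kappa$ identifies $2N$-linear forms on $B$ with operators on $B^{\otimes N}$. These products of Killing forms correspond to the permutations of the tensor factors. Since $f\ne0$, it follows that
$$c_{e+2N}(B)\ge\dim A,$$
where $A$ is the image of $FS_N$ in $\operatorname{End}(B^{\otimes N})$.

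*Step 3: counting.* Let the distinct irreducible $S_N$-modules occurring in $B^{\otimes N}$ have dimensions $a_i$ and multiplicities $b_i$. Then $\dim A=\sum a_i^2$, and the commutant of $A$ has dimension $\sum b_i^2$. This commutant is the space of symmetric tensors in $(\operatorname{End}B)^{\otimes N}$, so
$$\sum b_i^2=\binom{N+d^2-1}{d^2-1}\le(N+1)^{d^2-1}.$$
By the Cauchy–Schwarz inequality,
$$d^{2N}=\Bigl(\sum a_ib_i\Bigr)^2\le(N+1)^{d^2-1}\,c_{e+2N}(B).$$

Finally, $1=c_1(B)\le c_2(B)\le\cdots$, because $g\mapsto[g,x_{n+1}]$ is injective when the centre is zero. For $n\ge e$, taking $N=\lfloor(n-e)/2\rfloor$ gives
$$c_n(B)\ge n^{1-d^2}d^{\,n-e-1}.$$
For $n<e$ the right side is at most $1$, so the inequality holds as well. ∎

*Proof of Theorem 2.* The upper bound is the dimension of $\operatorname{Hom}(L^{\otimes n},L)$.

For the lower bound, use Theorem 1 to write each $x\in L$ uniquely as
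$$x=\sum_{k=0}^{s-1}c^k\,p_k(x)\quad\text{if }v=0,\qquad\qquad x=\sum_{k=0}^{s-1}p_k(x)\,t^k\quad\text{if }v\ne0,$$
with $p_k(x)\in B$, where $s=m$ in the second case. In both cases $\dim L=sd$, with $d=\dim B$.

There are $h_0,\dots,h_{s-1}\in H$ such that every multilinear Lie polynomial $f$ satisfies
$$p_0\bigl(f(h_{k_1}x_1,\dots,h_{k_n}x_n)\bigr)=f(p_{k_1}x_1,\dots,p_{k_n}x_n). \tag{8}$$

- If $v=0$, take $h_k=c^{-k}$. Then $p_0$ is a Lie homomorphism and $p_0h_k=p_k$.
- If $v\neq0$, take $h_k=v^k\varepsilon_k/(1_\zeta\cdots k_\zeta)$, where $\varepsilon_k=\frac1m\sum_{j=0}^{m-1}\zeta^{-jk}c^j$ is the projection onto $Bt^k$. Then $h_k$ acts as $p_k$, and $p_0$ is the identity on the subalgebra $B$.

The coordinates $p_k$ split $L^{\otimes n}$ into $s^n$ copies of $B^{\otimes n}$. The right side of (8) equals $f$ on the copy indexed by $(k_1,\dots,k_n)$ and vanishes on the others. So the image of $W_n^H(L)$ under composition with $p_0$ contains a direct sum of $s^n$ copies of $W_n(B)$. By Lemma 7,
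$$c_n^H(L)\ge s^nc_n(B)\ge Cn^{1-d^2}(\dim L)^n. \qquad ∎$$

## References

[ABFP] B. Allison, S. Berman, J. Faulkner, A. Pianzola, *Realization of graded-simple algebras as loop algebras*, Forum Math. 20 (2008), 395–432.

[GRZ] A. Giambruno, A. Regev, M. V. Zaicev, *Simple and semisimple Lie algebras and codimension growth*, Trans. Amer. Math. Soc. 352 (2000), 1935–1946.

[G1] A. S. Gordienko, *Lie algebras simple with respect to a Taft algebra action*, arXiv:1705.05809.

[G2] A. S. Gordienko, *(Co)module algebras and their generalizations* (in Russian), arXiv:2111.09810.

[G3] A. S. Gordienko, *Amitsur's conjecture for polynomial $H$-identities of $H$-module Lie algebras*, arXiv:1207.1699.

[M] W. S. Martindale III, *Prime rings satisfying a generalized polynomial identity*, J. Algebra 12 (1969), 576–584.

[R] Yu. P. Razmyslov, *Identities of algebras and their representations*, Transl. Math. Monogr. 138, Amer. Math. Soc., 1994.
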